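\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\mathbb H}
\newcommand{\MCG}{\mathcal{MCG}}

\title{Divergence of Teichm\"uller space with the Weil--Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrstock proved that every point of an asymptotic cone of Teichm\"uller space, with the Weil--Petersson metric, is a cut-point. We obtain the sharp quantitative form of this theorem by determining the divergence of the space, and of each pseudo-Anosov axis, for every surface of complexity at least two. For the once-punctured surface of genus two the space has cubic divergence, as had been conjectured. On this surface an axis has divergence $r^2$, $r^{5/2}$ or $r^3$, according to the mapping class obtained by filling in the puncture. In complexity two and three the divergence is exactly exponential.
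\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview of main results}

Let $S=S_{g,p}$ be an orientable surface of complexity $\xi(S)=3g+p-3\ge2$, and let $\cT(S)$ be its Teichm\"uller space with the Weil--Petersson metric. Behrstock \cite[Theorems 6.5 and 7.1]{Beh} showed that every point of an asymptotic cone of $\cT(S)$ is a cut-point, and that pseudo-Anosov axes produce such points. The quantitative counterpart of a cut-point is \emph{divergence}, the length of a detour around a ball of radius $r$. Cut-points correspond to superlinear divergence \cite{DMS}, and the contraction argument of \cite{Beh} gives a quadratic lower bound.

Building on \cite{BDM,BM}, Behrstock and Dru\c tu \cite[Corollary 4.18]{BD} showed that this bound is sharp when $\xi(S)\ge4$, with the possible exception of $S_{2,1}$. There they obtained a cubic upper bound. Sultan \cite{Sul} then proved that $\cT(S_{2,1})$ has superquadratic divergence, and recorded the conjecture that it is cubic. We prove this conjecture.

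\medskip\noindent{\bf Theorem \ref{cubic}.}
{\sl The divergence of $\cT(S_{2,1})$ is cubic.}
\medskip

We also compute the divergence of each axis. For $\phi\in\MCG(S_{2,1})$, let $\bar\phi$ be the mapping class of the closed genus two surface obtained by filling in the puncture.

\medskip\noindent{\bf Theorem \ref{axes}.}
{\sl The axis of a pseudo-Anosov $\phi\in\MCG(S_{2,1})$ has divergence
\begin{enumerate}
\item $r^2$, if a power of $\bar\phi$ fixes a separating curve;
\item $r^{5/2}$, if a power of $\bar\phi$ is a product of nonzero powers of the Dehn twists about three distinct disjoint nonseparating curves;
\item $r^3$, otherwise.
\end{enumerate}
All three cases occur.}
\medskip

In contrast, every exponent in $[2,3]$ is realized by some Morse quasi-geodesic (Corollary \ref{spectrum}). Non-integer exponents were first found, in spaces constructed for the purpose, by Tran \cite{Tr} and Brady--Tran \cite{BT}.

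In complexity two and three an exponential lower bound follows from hyperbolicity \cite{BF,Beh} and relative hyperbolicity \cite{BM,Sis}. We know of no earlier proof of a matching upper bound, and we supply one.

\medskip\noindent{\bf Theorem \ref{low}.}
{\sl If $\xi(S)\in\{2,3\}$, then $\cT(S)$ and all its pseudo-Anosov axes have exactly exponential divergence.}
\medskip

This completes the following table, whose last row is the result of \cite{Beh,BD}.
\[
\begin{array}{l|c|c}
 & \cT(S) & \text{pseudo-Anosov axes}\\ \hline
\xi(S)=2,3 & e^r & e^r\\
S=S_{2,1} & r^3 & r^2,\ r^{5/2},\ r^3\\
\xi(S)\ge4,\ S\ne S_{2,1} & r^2 & r^2
\end{array}
\]

\subsection{Methods}

We work in the pants graph. For $S_{2,1}$ its product regions correspond to separating curves. As Brock--Masur \cite{BM} and Sultan \cite{Sul} observed, these regions fall into chains indexed by the separating curves of the closed surface. We show that a detour around a ball of radius $r$ pays about $r$ to pass between adjacent regions of one chain, and about $r^2$ to pass to a nearby chain.

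The lower bound is Theorem \ref{detour}. As in the contraction argument of \cite{Beh}, we cut the detour into pieces of length a small multiple of $r$. We then draw it back toward the center of the ball, to about $r$ different levels. The new point is that each piece can change chains on only a bounded number of levels, in a weighted sense. Averaging over the levels gains the extra factor of $r$.

The exponent $5/2$ comes from a competition between the two costs. When $\bar\phi$ is as in case (2), following $k$ periods of the axis in one chain takes about $k^2$ regions. Any power of a twist can be undone at cost $r^2$. It is therefore best to change chains once every $\sqrt r$ periods.

\subsection{Outline of subsequent sections}

Sections \ref{bgI} and \ref{bgII} collect known material. Section \ref{levels} constructs the levels, and Section \ref{detours} proves the lower bound on detours. Section \ref{genustwo} computes divergence for $S_{2,1}$. Section \ref{lowsec} treats low complexity.

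\section{Background I: Large scale geometry}\label{bgI}

Let $X$ be a geodesic space and $B(o,r)$ an open ball. The \emph{divergence of a quasi-geodesic line} $\gamma$ assigns to $r$ the infimal length of a path outside $B(\gamma(0),r)$ joining the two halves of $\gamma$. For a geodesic, requiring the endpoints to be $\gamma(\pm r)$ changes this by a factor of at most two.

The \emph{divergence of $X$} assigns to $n$ the supremum, over all $o,x,x'$ with $d(x,x')\le n$, of the infimal length of a path from $x$ to $x'$ outside $B(o,\delta\, d(o,\{x,x'\})-\kappa)$. Our results hold for all sufficiently small $\delta>0$ and sufficiently large $\kappa$.

Functions are compared by the relation $f(r)\le Cg(Cr+C)+Cr+C$. Up to the resulting equivalence, the statements we prove are invariant under quasi-isometry. In estimates, $\lesssim$ denotes inequality up to a multiplicative constant, and $r$ is a large integer.

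We write $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$ for the Gromov product at a basepoint $o$. If $X$ is hyperbolic, there is $\epsilon>0$, independent of $o$, such that all $z_0,\dots,z_n$ with $n\geq1$ satisfy
\begin{equation}\label{chain}
e^{-\epsilon(z_0|z_n)}\le 2\sum_{k=1}^n e^{-\epsilon(z_{k-1}|z_k)}.
\end{equation}
This is the inequality behind visual metrics \cite[III.H.3]{BH}. Indeed, for small $\epsilon$ the function $\rho=e^{-\epsilon(\cdot|\cdot)}$ satisfies $\rho(a,d)\le2\max\{\rho(a,b),\rho(b,c),\rho(c,d)\}$. One removes a link so that each remaining part of the chain carries at most half the sum, and applies induction.

\section{Background II: Surfaces and the pants graph}\label{bgII}

\subsection{Subsurface projections}

Let $G=\MCG(S)$, and let $\cP$ be the pants graph, with metric $d$. Brock \cite{Br} gave a coarsely equivariant quasi-isometry between $\cP$ and $\cT(S)$. Under it the axis of a pseudo-Anosov $\phi$ (see \cite{DW}) corresponds to an orbit $n\mapsto\phi^nx$. We work in $\cP$ from now on.

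A \emph{domain} is an isotopy class of connected essential subsurfaces of positive complexity, possibly $S$ itself. Two domains \emph{overlap} if they are neither disjoint nor nested. A multicurve \emph{cuts} $U$ if its projection $\pi_U$ to the curve graph $\cC(U)$ is nonempty. We write $d_U(x,y)$ for the diameter of $\pi_U(x)\cup\pi_U(y)$. For $x,y,z\in\cP$, we say that $y$ is \emph{$E$--between} $x$ and $z$ if
\[
d_U(x,y)+d_U(y,z)\le d_U(x,z)+E\quad\text{for every domain }U.
\]

There are constants $M\le E_0$, depending only on $S$, for which the following hold. Statement (F2) is \cite[Theorem 4.3]{Beh}, the existence of centers and (F6) are in \cite[Section 7 and Lemma 2.5]{BHS}, and the rest comes from \cite{MM1,MM2}.

\begin{itemize}
\item[(F1)] The graphs $\cC(U)$ are uniformly hyperbolic. We have $d_U(x,y)\le M$ if $x,y$ are adjacent in $\cP$, or are multicurves with intersection number zero that cut $U$.
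\item[(F2)] If $U,V$ overlap and $x$ cuts both, then $\min\{d_U(x,\partial V),d_V(x,\partial U)\}\le M$.
\item[(F3)] If $V\subsetneq U$ and $d_V(x,y)>M$, then every geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $M$ of $\pi_U(\partial V)$.
\item[(F4)] For each $T\ge M$, the sum of those $d_U(x,y)$ that exceed $T$ equals $d(x,y)$ up to multiplicative and additive errors depending on $T$.
\item[(F5)] Any two vertices are joined by a \emph{hierarchy path}. This is a uniform quasi-geodesic edge path on which the middle one of any three vertices is $E_0$--between the other two. Any three vertices have a \emph{center}, a vertex $E_0$--between each two of them.
\item[(F6)] For each $D$ there is $N$ such that, if $N$ distinct domains have $d_U(x,y)>M$, then one of them is properly contained in a domain $W$ with $d_W(x,y)>D$.
\item[(F7)] If $g$ is pseudo-Anosov on a domain $W$ and the identity elsewhere, then an orbit $n\mapsto g^nx$ projects to a quasi-geodesic in $\cC(W)$. Its projections to all other domains have uniformly bounded diameter.
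\end{itemize}

The group $G$ has finitely many orbits of edges in $\cP$, and each vertex stabilizer is virtually generated by the twists about the curves of that vertex. This gives the following standard fact.
\begin{itemize}
\item[(F8)] There is a generating set of $G$, consisting of a finite set and all powers of finitely many Dehn twists, whose Cayley graph $\Gamma$ is quasi-isometric to $\cP$ by an orbit map.
\end{itemize}

\subsection{Filling in the puncture}\label{filling}

Let $S=S_{2,1}$ and let $\Sigma$ be the closed genus two surface. A bar denotes the image in $\Sigma$ of a curve or mapping class. The kernel of $G\to\MCG(\Sigma)$ is the group $\pi_1\Sigma$ of point pushes. By Kra \cite{Kra}, the push along a loop filling a domain that contains the puncture is pseudo-Anosov on that domain.

Every separating curve of $S$ bounds a one-holed torus. Two disjoint separating curves cobound a punctured annulus, and so have the same image in $\Sigma$.

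Fix a hyperbolic metric on $\Sigma$ and a lift of the puncture to $\bH^2$. Lifting homeomorphisms so as to fix this point makes $G$ act on $\partial\bH^2$, and hence on geodesics. A \emph{region} of a simple closed geodesic is the closure of a complementary component of its preimage in $\bH^2$. A curve $\beta$ in $S$ determines a region $R(\beta)$ of $\bar\beta$: straighten the complementary component of the preimage of $\beta$ that contains the lifted puncture.

By \cite[Theorem 7.1]{KLS}, this is a bijection from the curves with a given image to the regions of that image. It is $G$--equivariant by construction. Disjoint curves $\beta,\beta'$ have intersecting regions. Indeed, if $\bar\beta=\bar\beta'$ the regions share a boundary line, and otherwise both contain the straightened component determined by $\beta\cup\beta'$.

\section{Level estimates}\label{levels}

In this section $S$ is arbitrary. Fix $o\in\cP$ and write $y\le_E x$ if $y$ is $E$--between $o$ and $x$. The triangle inequality shows that $y\le_E z\le_{E'}x$ implies $y\le_{E+E'}x$.

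We need a substitute for $d(o,\cdot)$ that increases along this order up to an additive error. The construction below is modeled on distance in the quasi-trees of metric spaces of \cite{BBF}; compare also \cite{HP}.

\begin{thm}[Level estimates]\label{level}
There are constants $c,C>0$ and $C(E)$, independent of $o$, and a function $\ell\colon\cP\to[0,\infty)$ with $\ell(o)=0$, such that $\ell$ is $C$--Lipschitz and
\begin{equation}\label{mono}
y\le_E x\quad\Longrightarrow\quad \ell(x)\ge\ell(y)+c\,d(x,y)-C(E).
\end{equation}
\end{thm}

We fix these constants and call any such $\ell$ a \emph{level function based at $o$}. Taking $y=o$ shows that $\ell$ is comparable to $d(o,\cdot)$.

\begin{proof}
If $y\le_E x$, then (F4) bounds the distance from $y$ to a center of $o,y,x$ in terms of $E$. So it suffices to treat $E=E_0$.

By \cite[Proposition 5.8]{BBF}, the domains can be divided into finitely many families, each consisting of pairwise overlapping domains. Fix one family $\cU$ and let $\cL(x)$ be the finite set $\{U\in\cU:d_U(o,x)>3M\}$.

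For distinct $U,V\in\cL(x)$ write $U<V$ if $d_U(x,\partial V)\le M$. In this case $d_U(o,\partial V)>2M$, so $d_V(o,\partial U)\le M$. By (F2), exactly one of $U<V$ and $V<U$ holds. Moreover $U<V$ if and only if $d_U(o,\partial V)>M$, so the relation does not depend on $x$. If $U<V<W$, then $d_V(\partial U,\partial W)>M$. Hence $d_U(\partial V,\partial W)\le M$ and $U<W$. Thus $<$ is a linear order, the time order of \cite{MM2}.

Put $K=7M+E_0+1$. The \emph{value at $x$} of a subset $\{U_1<\dots<U_n\}$ of $\cL(x)$ is
\[
\sum_{i<n}d_{U_i}(o,\partial U_{i+1})+d_{U_n}(o,x)-nK,
\]
and the empty set has value $0$. Let $\ell_\cU(x)$ be the largest value. The distance indexed by $U_i$ is within $M$ of $d_{U_i}(o,x)$. So inserting a domain $U$ changes the value by $d_U(o,x)-K$, with error at most $3M$. In particular, every member of an optimal set has $d_U(o,x)\ge K-3M$.

Let $I$ be optimal for $y$. If $x$ is adjacent to $y$, then $I\subset\cL(x)$, and the values of $I$ at $x$ and $y$ differ only in the last distance. Hence $\ell_\cU$ is $M$--Lipschitz.

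Suppose instead that $y\le_{E_0}x$. Again $I\subset\cL(x)$. If $I$ has last member $U_n$, its value at $x$ is at least $\ell_\cU(y)+d_{U_n}(x,y)-E_0$. Each other member $U_i$ has $d_{U_i}(x,y)\le2M$, since both points project near $\partial U_{i+1}$. Put $T=2(K+3M+E_0)$, and insert one at a time the domains $V\in\cU\setminus I$ with $d_V(x,y)>T$. Since $d_V(o,x)\ge d_V(x,y)-E_0$, each adds at least $d_V(x,y)/2$. Therefore
\[
\ell_\cU(x)\ge\ell_\cU(y)-E_0+\frac12\sum_{V\in\cU,\ d_V(x,y)>T}d_V(x,y).
\]
By (F4), the sum $\ell=\sum_\cU\ell_\cU$ satisfies \eqref{mono}.
\end{proof}

\section{Detours in the pants graph of $S_{2,1}$}\label{detours}

In this section and the next, $S=S_{2,1}$. Fix $o$ and a level function $\ell$ based at $o$. No constant in this section depends on these choices.

\subsection{Slides and jumps}

Let $\cY$ be the graph obtained from $\cP$ by adding a vertex for each separating curve and joining it to each pants decomposition containing it. A \emph{jump} is a step along an edge of $\cY$. A \emph{slide} is a step from a separating curve to a disjoint separating curve. A \emph{route} is a sequence of slides and jumps. We write $|y|=d_\cY(o,y)$, and we take Gromov products in $\cY$ at $o$.

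A \emph{witness} is a domain cut by every separating curve. We use two observations.

First, each non-witness has a separating boundary curve. Indeed, it lies on one side of a separating curve $\alpha$, and it either has $\alpha$ in its boundary or is a one-holed torus.

Second, since $\chi(S)=-3$, one of any two disjoint domains has Euler characteristic $-1$ and so is a one-holed torus. In particular no two witnesses are disjoint.

\begin{lem}\label{Y}
The graph $\cY$ is hyperbolic and satisfies {\rm(F4)} with the sum restricted to witnesses. If $y$ is $E$--between $x$ and $z$, then $d_\cY(x,y)+d_\cY(y,z)-d_\cY(x,z)$ is bounded in terms of $E$.
\end{lem}

\begin{proof}
The graph is connected and $G$--invariant, adjacent vertices intersect at most twice, and no annulus is crossed by every vertex. Vokes \cite[Theorem 1.1 and its corollaries]{Vok} shows that such a graph is hierarchically hyperbolic with respect to its witnesses, satisfies the distance formula, and is hyperbolic if no two witnesses are disjoint.

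Join $x,y,z$ by hierarchy paths of $\cY$ \cite[Theorem 4.4]{BHS}, and take a vertex $p$ close to all three. For each witness $W$, the point $\pi_W(p)$ is close to all sides of the projected triangle, and hence to $\pi_W(y)$. So $p$ is close to $y$.
\end{proof}

\subsection{Labels}

The next definition expresses that, seen from $o$, a vertex lies deep in a product region.

\begin{defn}
A separating curve $\alpha$ is a \emph{$(B,K)$--label} of $y\in\cP$ if $d_W(y,\alpha)\le B$ for every domain $W$ cut by $\alpha$, and $d_U(o,y)\ge K$ for some domain $U$ not cut by $\alpha$.
\end{defn}

By Lemma \ref{Y}, $d_\cY(y,\alpha)$ is then bounded in terms of $B$. In the following lemmas it matters that $B$ is chosen before $K$.

\begin{lem}\label{tri}
For each $E$ there is $B$ such that for each $K$ there is $E'$ with the following property. If $y\le_Ex$ and $y'\le_Ex$, then $y\le_{E'}y'$, or $y'\le_{E'}y$, or $y$ and $y'$ have a common $(B,K)$--label.
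\end{lem}

\begin{proof}
Here $O(1)$ depends only on $E$. Put $\Delta_U=d_U(o,y)-d_U(o,y')$. Both points project near a geodesic from $\pi_U(o)$ to $\pi_U(x)$, so $d_U(y,y')=|\Delta_U|+O(1)$. For a large $K_0=K_0(E)$, let
\[
\cA=\{U:\Delta_U\ge K_0\},\qquad \cA'=\{V:\Delta_V\le-K_0\}.
\]
We claim that any $U\in\cA$ and $V\in\cA'$ are disjoint. They are distinct, and each of
\[
d_U(o,y),\quad d_U(y',x),\quad d_U(o,x),\quad d_V(o,y'),\quad d_V(y,x),\quad d_V(o,x)
\]
is at least $K_0-E$.

Suppose they overlap. By (F2) and symmetry we may assume $d_U(x,\partial V)\le M$. Then $o$ and $y'$ are far from $\partial V$ in $\cC(U)$. So (F2) gives $d_V(o,y')\le2M$, a contradiction.

Suppose they are nested, say $V\subsetneq U$. By (F3), $\partial V$ is close in $\cC(U)$ both to a geodesic from $o$ to $y'$ and to one from $y$ to $x$. Hence
\[
d_U(o,x)\le d_U(o,y')+d_U(y,x)+O(1)\le d_U(o,x)-K_0+O(1),
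\]
again a contradiction. This proves the claim.

Let $K'=\max\{K,K_0\}$. If $\Delta_U<K'$ for all $U$, then $y\le_{E'}y'$ with $E'=2K'+O(1)$. If $\Delta_U>-K'$ for all $U$, then $y'\le_{E'}y$.

Otherwise $\cA$ and $\cA'$ are nonempty. They fill disjoint subsurfaces, one of which has Euler characteristic $-1$. So one of the two families consists of a single one-holed torus $A$, and $\alpha=\partial A$ cuts no member of $\cA\cup\cA'$.

Let $W$ be cut by $\alpha$. Then $d_W(y,y')\le K_0+O(1)$, and $W$ overlaps or properly contains $A$. Since $d_A(y,y')>2M$, either (F2) or (F3) places $\pi_W(\alpha)$ close to a geodesic from $\pi_W(y)$ to $\pi_W(y')$. This bounds $d_W(y,\alpha)$ and $d_W(y',\alpha)$ by some $B=B(E)$. Domains with $\Delta_U\ge K'$ and $\Delta_V\le-K'$ give the second condition for $\alpha$ to label $y$ and $y'$.
\end{proof}

\begin{lem}\label{near}
Given $B$ and $D$, the following holds for all large $K$. If $d(y,y')\le D$, then any $(B,K)$--labels $\alpha$ of $y$ and $\beta$ of $y'$ are joined by at most three slides.
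\end{lem}

\begin{proof}
Take $U$ not cut by $\alpha$ with $d_U(o,y)\ge K$, and $V$ not cut by $\beta$ with $d_V(o,y')\ge K$. Let $\alpha'\subset\partial U$ and $\beta'\subset\partial V$ be separating. If $U$ and $V$ do not overlap, use the sequence $\alpha,\alpha',\beta',\beta$. If $\alpha$ does not cut $V$, use $\alpha,\beta',\beta$. The case where $\beta$ does not cut $U$ is symmetric.

In the remaining case,
\[
d_V(y',\partial U)\le d_V(y',y)+d_V(y,\alpha)+d_V(\alpha,\partial U)\le M(D+2)+B.
\]
For large $K$ this gives $d_V(o,\partial U)>M$. Likewise $d_U(o,\partial V)>M$, contrary to (F2).
\end{proof}

Call $y$ and $y'$ \emph{$E$--linked} if $|\ell(y)-\ell(y')|\le E$ and some $x$ satisfies $y\le_Ex$ and $y'\le_Ex$.

\begin{lem}\label{linked}
\begin{enumerate}
\item There are $\Theta$ and $E_1$ such that $y\le_{E_0}z$ and $(z|z')\ge|y|+\Theta$ imply $y\le_{E_1}z'$.
\item Fix $E$. Then $E$--linked vertices are a bounded distance apart in $\cY$. If $B$ is large, and $K$ is large in terms of $B$, then any $(B,K)$--labels of two $E$--linked vertices are joined by at most six slides.
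\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m$ be a center of $o,z,z'$. Lemma \ref{Y} gives $|m|=(z|z')+O(1)$. Apply Lemma \ref{tri}, with $K=0$, to $y,m\le_{E_0}z$. If $m\le_{E'}y$, or if there is a common label, then $|m|\le|y|+O(1)$. For large $\Theta$ this is impossible. So $y\le_{E'}m\le_{E_0}z'$.

(2) Let $B$ be at least the constant of Lemma \ref{tri}. Let $K_1$ be given by Lemma \ref{near} with $D=0$, and apply Lemma \ref{tri} with $K_1$ to linked vertices $y,y'$. In its first two cases, \eqref{mono} bounds $d(y,y')$ by a constant $D$. We take $K\ge K_1$ large enough for Lemma \ref{near} with this $D$. In the third case $y$ and $y'$ are close in $\cY$ to a common $(B,K_1)$--label, which is within three slides of any $(B,K)$--label of either vertex.
\end{proof}

\begin{lem}\label{few}
For all large $B$, all $K>2M$ and all $D$, there is $N$ with the following property. Let $Z$ be a set of vertices on a hierarchy path starting at $o$. If $Z$ has diameter at most $D$ in $\cY$ and no vertex of $Z$ has a $(B,K)$--label, then $Z$ has at most $N$ elements.
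\end{lem}

\begin{proof}
Let $x$ be the end of the path. Suppose a vertex $y$ on it and a non-witness $U$ satisfy $d_U(o,y)\ge K$ and $d_U(y,x)\ge K$. We claim that a separating curve $\alpha\subset\partial U$ labels $y$.

Let $W$ be cut by $\alpha$. If $W\supsetneq U$, then by (F3) the curve $\alpha$ is close in $\cC(W)$ to geodesics from $o$ to $y$ and from $y$ to $x$. As $y\le_{E_0}x$, it is close to $y$. Otherwise $W$ overlaps $U$. If $d_W(y,\partial U)>M$, then $d_U(y,\partial W)\le M$. So $o$ and $x$ are more than $M$ from $\partial W$ in $\cC(U)$, and hence within $M$ of $\partial U$ in $\cC(W)$. Again $y$ is close to $\alpha$. These bounds do not involve $K$, which proves the claim.

Thus each non-witness $U$ divides $Z$ into two sets whose projections to $\cC(U)$ have diameter at most $2K$.

We now show by induction on $k$ that a subset $Z'\subset Z$ has size bounded in terms of $K$ and $D'$, provided its projections to all witnesses and all domains of complexity greater than $k$ have diameter at most $D'$. The lemma is the case $k=4$. The case $k=0$ follows from (F4), since the path is a quasi-geodesic.

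For $k>0$, let $y,y'$ be the first and last vertices of $Z'$. By (F6), boundedly many domains of complexity $k$ have $d_U(y,y')>M$. In all the others $Z'$ has diameter at most $M+2E_0$. Dividing $Z'$ according to the exceptional non-witnesses gives boundedly many sets to which the case $k-1$ applies.
\end{proof}

\subsection{The detour theorem}

\begin{thm}[Detours]\label{detour}
There are $c_0,C>0$ with the following property. Let $r\ge C$, and let $x,x'\in\cP$ be joined by a path of length $\Lambda$ outside $B(o,r)$. Let $q,q'$ be hierarchy paths from $o$ to $x,x'$. Then some $y\in q$ and $y'\in q'$, both outside $B(o,c_0r)$, are joined by a route with at most $C(\Lambda/r+1)$ slides and at most $C(\Lambda/r^2+1)$ jumps.
\end{thm}

\begin{proof}
Let $E$ exceed $E_1$, $2E_0$ and the Lipschitz constant of $\ell$. Choose $B$, and then $K$, large enough for Lemmas \ref{linked}(2) and \ref{few}. We drop these constants from the words ``linked'' and ``label''. Let $C_1$ bound the distance in $\cY$ between linked vertices.

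\medskip\noindent{\bf Step (i)} {\sl Drawing the detour back to each level.}

Choose $x=x_0,\dots,x_N=x'$ along the path with $d(x_{k-1},x_k)\le\theta r$ and $N\lesssim\Lambda/r+1$. Here $\theta$ is a small constant. Let $m_k$ be a center of $o,x_{k-1},x_k$ for $1\le k\le N$, and put $m_0=x$ and $m_{N+1}=x'$. By (F4), a suitable $\theta$ gives $d(m_k,x_k)\le r/2$ for $1\le k\le N$. So there is an integer $R$, comparable to $r$, with $\ell(m_k)\ge R$ for all $k$.

Let $q_k$ be a hierarchy path from $o$ to $m_k$, with $q_0=q$ and $q_{N+1}=q'$. For integers $1\le s\le R$, let $y_k(s)$ be the first vertex of $q_k$ with $\ell\ge s$. Put $z_k=y_k(R)$, so that $y_k(s)\le_{E_0}z_k$. Since $m_k,m_{k+1}\le_{E_0}x_k$, the vertices $y_k(s)$ and $y_{k+1}(s)$ are linked. In particular $d_\cY(z_k,z_{k+1})\le C_1$.

\medskip\noindent{\bf Step (ii)} {\sl Choosing a level.}

Let $n_k(s)=|z_k|-|y_k(s)|$. With $\epsilon$ as in \eqref{chain} for $\cY$, define the weight
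\[
w_k(s)=\begin{cases}0&\text{if $y_k(s)$ has a label,}\\ e^{-\epsilon n_k(s)}&\text{otherwise.}\end{cases}
\]
Fix $k$. By Lemma \ref{Y} the integers $n_k(s)$ are uniformly bounded below, and the vertices $y_k(s)$ with a given value of $n_k(s)$ have uniformly bounded diameter in $\cY$. By Lemma \ref{few}, boundedly many of them are unlabeled. Each vertex equals $y_k(s)$ for boundedly many $s$. Summing a geometric series gives $\sum_sw_k(s)\lesssim1$.

Hence there is $s\in[R/2,R]$ with
\begin{equation}\label{weight}
w:=\sum_{k=0}^{N+1}w_k(s)\lesssim\frac{N+2}{R}\lesssim\frac{\Lambda}{r^2}+1.
\end{equation}
We fix this $s$ and omit it from the notation.

\medskip\noindent{\bf Step (iii)} {\sl There is a constant $\eta>0$ such that $y_i$ and $y_j$ are linked whenever $i<j$, the vertices $y_k$ with $i<k<j$ are unlabeled, and $\sum_{i<k<j}w_k\le\eta$.}

We use induction on $j$, the case $j=i+1$ being known. For $i<k<j$ the inductive hypothesis gives $|y_k|\ge|y_i|-C_1$. Hence
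\[
(z_k|z_{k\pm1})\ge|z_k|-C_1\ge|y_i|+n_k-2C_1.
\]
Every consecutive pair in $z_i,\dots,z_j$ involves such a $k$. So \eqref{chain} gives
\[
e^{-\epsilon(z_i|z_j)}\le4\eta\,e^{2\epsilon C_1}e^{-\epsilon|y_i|}.
\]
With $\eta=\frac14e^{-\epsilon(2C_1+\Theta)}$ we obtain $(z_i|z_j)\ge|y_i|+\Theta$. Lemma \ref{linked}(1) now gives $y_i\le_Ez_j$. Since also $y_j\le_Ez_j$, the two vertices are linked.

\medskip\noindent{\bf Step (iv)} {\sl Conclusion.}

Select indices as follows, starting with $0$. After $i$, select the first $j>i$ such that $y_j$ has a label, or $j=N+1$, or $\sum_{i<k\le j}w_k>\eta$. By Step (iii), consecutive selected vertices are linked. At most $w/\eta+2$ of them are unlabeled.

Replace each labeled selected vertex by one of its labels. Two consecutive labels are joined by at most six slides. Any other consecutive pair is joined by boundedly many jumps. Boundedly many further jumps connect the ends to $y=y_0$ and $y'=y_{N+1}$. The resulting route has at most $6(N+1)$ slides and $O(w+1)$ jumps, as required by \eqref{weight}. Finally $\ell(y),\ell(y')\ge R/2$, which gives $c_0$.
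\end{proof}

\section{Divergence of $\cT(S_{2,1})$}\label{genustwo}

\subsection{Constructing detours}

Fix a pants decomposition $x_*$ containing two separating curves $\alpha_1,\alpha_2$, with common image $a$. Let $G_a$ be the group of mapping classes whose image preserves $a$ and each of its sides. It is generated by the stabilizers of $\alpha_1$ and $\alpha_2$. Indeed, either stabilizer has the same image in $\MCG(\Sigma)$ as $G_a$, and $\pi_1\Sigma$ is generated by loops missing $\alpha_1$ or $\alpha_2$.

For separating $\alpha$, let $Q(\alpha)\subset\cP$ be spanned by the decompositions containing $\alpha$. It is the product of the pants graphs of the two sides, and it is quasi-isometrically embedded by (F4). Given $o$ and $r$, call a vertex \emph{far} if it is outside $B(o,r)$. Call a path \emph{safe} if it avoids $B(o,\delta r)$, where $\delta$ is a small constant.

Two far vertices $z,z'\in Q(\alpha)$ are joined by a safe path of length $O(r+d(z,z'))$. This is clear unless $Q(\alpha)$ contains a vertex $o'\in B(o,\delta r)$. In that case each of $z,z'$ has a coordinate at distance at least $r/4$ from that of $o'$. Hold it fixed and move the other coordinate, by at most $r$ steps, until it has this property too. Then join the resulting points by changing one coordinate at a time.

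For $u\in G$, let $F(u)$ be the set of far vertices of $uQ(\alpha_1)\cup uQ(\alpha_2)$ within $2r$ of $ux_*$. It contains a vertex of $uQ(\alpha_1)\cap uQ(\alpha_2)$, since this intersection is connected and unbounded and contains $ux_*$. Define $\|f\|_r$ to be the supremum, over all $o$, $u$, $z\in F(u)$ and $z'\in F(uf)$, of the least length of a safe path from $z$ to $z'$. Then $\|ff'\|_r\le\|f\|_r+\|f'\|_r$.

Parts (1) and (2) below are a quantitative form of the construction in \cite{BM,BD}.

\begin{lem}\label{cost}
The following hold, with constants depending on $f$ or $T$.
\begin{enumerate}
\item If $f\in G_a$, then $\|f\|_r\lesssim r$.
\item If $f\in G$, then $\|f\|_r\lesssim r^2$.
\item If $T$ is a Dehn twist, then $\|T^k\|_r\lesssim r^2$ uniformly in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $f$ fixes $\alpha_i$. Go from $z$ to a vertex of $F(u)$ lying in both product regions. Continue in $uQ(\alpha_i)=ufQ(\alpha_i)$ to a vertex of $F(uf)$ lying in both of its regions, and then to $z'$. Each stage costs $O(r)$.

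(2) Let $g\in\pi_1\Sigma$ have quasi-geodesic orbits in $\cP$, and put $D=d(x_*,fx_*)$. There is $1\le n\lesssim r+D$ with $d(o,ug^nx_*)\ge r+D$. A geodesic from $ug^nx_*\in F(ug^n)$ to $ug^nfx_*\in F(ug^nf)$ is then safe. Since $ug^nf=uf(f^{-1}gf)^n$, we get
\[
\|f\|_r\lesssim (r+D)\bigl(\|g\|_r+\|f^{-1}gf\|_r\bigr)+D.
\]
Both $g$ and $f^{-1}gf$ lie in $\pi_1\Sigma\subset G_a$, so (1) applies.

(3) Cut $S$ along the curve of $T$, and take $g$ to be a point push that is pseudo-Anosov on the component containing the puncture. Apply the last estimate with $f=T^k$. Then $f^{-1}gf=g$. Also $D$ is bounded independently of $k$, because $T$ fixes a vertex of $\cP$.
\end{proof}

\subsection{Routes along a lift of a multitwist}

\begin{lem}\label{twist}
Let $\phi$ be pseudo-Anosov with $\bar\phi=T_{\sigma_1}^{n_1}T_{\sigma_2}^{n_2}T_{\sigma_3}^{n_3}$. Assume that the $n_i$ are nonzero and that $\sigma=\sigma_1\cup\sigma_2\cup\sigma_3$ is a pants decomposition by nonseparating curves. Then any route from $x_*$ to $\phi^nx_*$ with $L$ slides and $J$ jumps satisfies
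\[
n\lesssim J+1+\sqrt{L(J+1)}.
\]
\end{lem}

\begin{proof}
We use the regions of Section \ref{filling}. Constants depend only on $\phi$.

No power of $\phi$ preserves a region of any $\sigma_i$, since no power fixes a curve. So $\phi$ translates along an axis in the tree dual to the lifts of $\sigma$. The edges of this axis are nested geodesics $e_k$, $k\in\mathbb Z$, with $\phi e_k=e_{k+\tau}$ for some $\tau>0$. They include lifts of each $\sigma_i$, as otherwise $\phi$ would preserve a region of $\sigma_i$. As $k\to\pm\infty$ they converge to points $\lambda^\pm\in\partial\bH^2$. The geodesic $\lambda$ joining these points is $\phi$--invariant and crosses every $e_k$.

\medskip\noindent{\bf Step (i)} {\sl Let $e_k$, with $0\le k<\tau$, be a lift of $\sigma_i$, and let $h$ be any geodesic crossing a lift of $\sigma_i$. There is $t\in\mathbb R$ such that, for every $j$, at least $|jn_i-t|-C$ deck translates of $h$ cross both $\lambda$ and $e_{k+j\tau}$. Here $C$ is independent of $h$.}

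For a geodesic $h$ crossing a lift $e$ of $\sigma_i$, project its left and right endpoints orthogonally to $e$. Let $\operatorname{tw}(h,e)$ be the signed distance between the projections, divided by the length of $\sigma_i$. This number is invariant under deck transformations. Two geodesics crossing $e$ cross each other if their left and right projections occur in opposite orders. So at least $|\operatorname{tw}(h,e)-\operatorname{tw}(h',e)|-1$ translates of $h$ along $e$ cross $h'$. It therefore suffices to show that
\[
\operatorname{tw}(\lambda,\phi^je_k)=\operatorname{tw}(\lambda,e_k)\pm jn_i+O(1),
\]
with a sign independent of $j$.

After composing with a deck transformation, $\phi^j$ preserves each boundary line of the lifted pair of pants to the left of $e_k$. It acts on the one to the right as translation along $e_k$ by $jn_i$ periods. Each endpoint of $\lambda$ is a limit point of one of these two pieces, or lies behind one of its boundary lines other than $e_k$. Such a line has bounded projection to $e_k$, since distinct lifts of $\sigma$ are a definite distance apart. As $\phi^j\lambda=\lambda$, the formula follows.

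\medskip\noindent{\bf Step (ii)} {\sl There is $b$ such that every region meets at most $b$ of the lines $e_k$.}

Regions are convex, so the lines met by one are consecutive. Whether a region meets $e_k$ is determined by the circular order on $\partial\bH^2$, which $\phi$ preserves. If the statement fails, we can therefore apply powers of $\phi$ to obtain regions $R_m$ meeting both $e_{-m}$ and $e_m$. They contain segments converging to $\lambda$.

The corresponding simple closed geodesics subconverge, in the Hausdorff topology, to a geodesic lamination $\mu$ none of whose lifted leaves crosses $\lambda$. Then $\mu$ contains no $\sigma_i$, and by Step (i) it crosses no $\sigma_i$. This is impossible, since the interior of a pair of pants contains no compact geodesic lamination.

\medskip\noindent{\bf Step (iii)} {\sl Conclusion.}

Let $H_k$ be the closed half-plane bounded by $e_k$ and facing $\lambda^+$. For a curve $\beta$ in $S$, let $p(\beta)$ be the largest $k$ such that $R(\beta)$ meets $H_k$. By Step (ii) this is finite, and
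\[
R(\beta)\subset H_{p(\beta)-b}\setminus H_{p(\beta)+1}.
\]
We have $p(\phi\beta)=p(\beta)+\tau$, and the values of $p$ on disjoint curves differ by at most $b$. Choose a curve in each vertex of the route. A jump then changes $p$ by at most $2b$.

Consider $L'$ consecutive slides joining $\alpha$ and $\alpha'$, where $p(\alpha')\ge p(\alpha)$. All curves involved have the same image $\bar\alpha$, and consecutive regions are adjacent. So at most $L'$ lifts of $\bar\alpha$ separate $R(\alpha)$ from $R(\alpha')$.

The separating curve $\bar\alpha$ crosses some $\sigma_i$. Apply Step (i) to a lift of $\bar\alpha$, and consider the $m$ consecutive integers $j$ with
\[
p(\alpha)+1+b\le k+j\tau\le p(\alpha')-2b.
\]
Every lift of $\bar\alpha$ lies in a region, and so meets at most $b$ of our lines. Hence a lift crossing one of these $e_{k+j\tau}$ lies between $e_{p(\alpha)+1}$ and $e_{p(\alpha')-b}$. If it also crosses $\lambda$, it separates $R(\alpha)$ from $R(\alpha')$. Each lift is counted for at most $b$ values of $j$, so
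\[
bL'\ge\sum_j\bigl(|jn_i-t|-C\bigr)\ge\frac{m^2-1}{4}-Cm.
\]
It follows that $p(\alpha')-p(\alpha)\lesssim m+1\lesssim\sqrt{L'}+1$.

The slides of the route form at most $J+1$ such runs, and the total change in $p$ is $n\tau+O(1)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The three exponents}

\begin{thm}\label{axes}
The axis of a pseudo-Anosov $\phi\in\MCG(S_{2,1})$ has divergence $r^2$ if a power of $\bar\phi$ fixes a separating curve. It has divergence $r^{5/2}$ if a power of $\bar\phi$ is a product of nonzero powers of the twists about three distinct disjoint nonseparating curves. Otherwise it has divergence $r^3$. All three cases occur.
\end{thm}

\begin{proof}
We may replace $\phi$ by a power or a conjugate. So assume that $\bar\phi$ is pure, and put $o=x_*$.

For upper bounds, take $n$ comparable to $r$ such that $\phi^{\pm n}o$ are far. These points are joined by a safe path of length at most $\|\phi^{2n}\|_r$.

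For lower bounds, suppose a path of length $\Lambda$ outside $B(o,r)$ joins the two halves of the orbit of $o$. By (F4) and (F7), hierarchy paths from $o$ to its endpoints stay close to the corresponding halves. Theorem \ref{detour}, followed by a translation, gives a route from $o$ to $\phi^{n'}o$ with $L$ slides and $J$ jumps, where
\begin{equation}\label{LJ}
n'\gtrsim r,\qquad L\lesssim\Lambda/r+1,\qquad J\lesssim\Lambda/r^2+1.
\end{equation}

\noindent{\bf Case 1.} {\sl $\bar\phi$ fixes a separating curve.}

We may assume $\phi\in G_a$. Then $\|\phi^{2n}\|_r\lesssim r^2$. Conversely, slides and jumps move a bounded distance in $\cC(S)$. So $L+J\gtrsim r$ and $\Lambda\gtrsim r^2$.

\medskip\noindent{\bf Case 2.} {\sl $\bar\phi$ is a multitwist fixing no separating curve.}

No twisting curve is separating. One or two disjoint nonseparating curves in $\Sigma$ miss some separating curve, so $\bar\phi$ is as in Lemma \ref{twist}. Conversely, no power of such a multitwist fixes a separating curve, since every separating curve crosses $\sigma$.

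Lemma \ref{twist} and \eqref{LJ} give $r\lesssim\Lambda/r^{3/2}+\sqrt{\Lambda/r}+1$. Hence $\Lambda\gtrsim r^{5/2}$.

For the upper bound, write $\phi=gT$ with $g\in\pi_1\Sigma$ and $T$ a multitwist of $S$. Then
\[
\phi^k=g\,(TgT^{-1})\cdots(T^{k-1}gT^{1-k})\,T^k.
\]
The element $T^jgT^{-j}$ is the push along the image of a fixed loop under $T^j$. It therefore has word length $O(j+1)$ in $\pi_1\Sigma$. By Lemma \ref{cost}, $\|\phi^k\|_r\lesssim k^2r+r^2$. Writing $\phi^{2n}$ as a product of $O(\sqrt r)$ powers $\phi^k$ with $k\le\sqrt r$ gives $\|\phi^{2n}\|_r\lesssim r^{5/2}$.

\medskip\noindent{\bf Case 3.} {\sl $\bar\phi$ fixes no separating curve and is not a multitwist.}

Then $\bar\phi$ is pseudo-Anosov on a domain $W\subseteq\Sigma$ that is not a one-holed torus. Thus $\chi(W)=-2$, and the complement of $W$ is empty or consists of nonseparating annuli. It follows that the image of every vertex of $\cY$ cuts $W$.

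A slide does not change this image. A jump moves its projection to $\cC(W)$ a bounded distance, since adjacent vertices intersect at most twice. As $\bar\phi$ has quasi-geodesic orbits in $\cC(W)$, we get $J\gtrsim r$ and $\Lambda\gtrsim r^3$. Lemma \ref{cost}(2) gives $\|\phi^{2n}\|_r\lesssim r^3$.

\medskip
Finally, every element of $\MCG(\Sigma)$ has a pseudo-Anosov lift. Take a pseudo-Anosov $g\in\pi_1\Sigma$. Since $\pi_1\Sigma$ fixes no point of $\partial\cC(S)$, some lift $f$ does not send the attracting point of $g$ to its repelling point. Then $g^mf$ is loxodromic on $\cC(S)$ for large $m$, and hence pseudo-Anosov.
\end{proof}

\begin{thm}\label{cubic}
The divergence of $\cT(S_{2,1})$ is cubic.
\end{thm}

\begin{proof}
The lower bound is Case 3 above. The upper bound is \cite[Corollary 4.18]{BD}. It also follows from (F8) and Lemma \ref{cost}, which give $\|f\|_r\lesssim r^2(d(x_*,fx_*)+1)$ uniformly in $f$.
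\end{proof}

\begin{cor}\label{spectrum}
For each $s\in[2,3]$ there is a Morse quasi-geodesic in $\cT(S_{2,1})$ with divergence $r^s$.
\end{cor}

\begin{proof}
By Case 1 we may assume $s>2$. Choose pseudo-Anosovs $g\in\pi_1\Sigma$ and $\phi$, with $\bar\phi$ pseudo-Anosov. After passing to high powers, they freely generate a group whose orbit embeds quasi-isometrically in $\cC(S)$. By (F3) its projections to proper domains are uniformly bounded, so its lines are Morse \cite[Section 6]{Beh}.

Take an infinite positive word in $g,\phi$ whose prefix $u_n$ of length $n$ contains $\lfloor n^{s-2}\rfloor$ letters $\phi$. Put $u_{-n}=g^{-n}$ and consider the line $n\mapsto u_nx_*$. The argument of Case 3 gives $J\gtrsim r^{s-2}$, so $\Lambda\gtrsim r^s$. For $n$ comparable to $r$, Lemma \ref{cost} gives $\|g^nu_n\|_r\lesssim nr+n^{s-2}r^2\lesssim r^s$.
\end{proof}

\section{Divergence in the cases of low complexity}\label{lowsec}

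\begin{thm}\label{low}
If $\xi(S)\in\{2,3\}$, then $\cT(S)$ and all its pseudo-Anosov axes have exactly exponential divergence.
\end{thm}

For the upper bound we push paths outward one level at a time, following an idea of Bestvina and Mess \cite{BeM}. The topological input is that $\partial\cC(S)$ is connected and has no cut-points when $\xi(S)\ge2$. Gabai \cite{Gab} proved this for the space of ending laminations, which is homeomorphic to $\partial\cC(S)$ by Klarreich \cite{Kla}.

Fix $x_*\in\cP$, let $\Gamma$ be as in (F8), and write $\ell(u)=\ell(ux_*)$. Let $g$ be as in (F7), let $u\in G$, and let $\ell$ be based at $o$. By hyperbolicity of $\cC(uW)$, there is a choice of sign for which $ux_*\le_Eug^{\pm k}x_*$ for all $k\ge0$, where $E$ depends only on $g$. We call such a sign \emph{good}. For a good sign, \eqref{mono} gives
\begin{equation}\label{ray}
\ell(ug^{\pm k})\ge\ell(u)+c_gk-C_g\qquad(k\ge0),
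\end{equation}
where $c_g>0$ and $C_g$ depend only on $g$. Fix a pseudo-Anosov $g_0$.

\begin{lem}\label{connect}
There is $C_0$ such that for each $f\in G$ there is $N_f$ with the following property. For every level function $\ell$ and every $u\in G$, some path in $\Gamma$ from $u$ to $uf$ has length at most $N_f$ and satisfies $\ell\ge\min\{\ell(u),\ell(uf)\}-C_0$ throughout.
\end{lem}

\begin{proof}
Translates of level functions are level functions, so we may take $u=1$. Suppose that for some $f$ there are level functions $\ell_n$, based at $o_n$, such that no path of length at most $n$ works for $\ell_n$.

Pass to a subsequence so that one sign for $g_0$ is good at $1$ for all $n$, and one sign is good at $f$ for all $n$. The two corresponding rays converge to points $\mu_0,\mu_1\in\partial\cC(S)$. Neither is an accumulation point of $\pi_S(o_n)$, because the signs are good. After passing to a further subsequence, the set $X\subset\partial\cC(S)$ of non-accumulation points omits at most one point. So $X$ is connected.

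Let $\Omega\subset\cP$ be spanned by the vertices $z$ with
\[
\ell_n(z)\ge\min\{\ell_n(1),\ell_n(f)\}-C_1\quad\text{for all }n.
\]
By \eqref{ray} we can choose $C_1$, independently of $f$, so that $\Omega$ contains edge paths following both rays.

Fix $\mu\in X$. We claim that $z\in\Omega$ whenever $\pi_S(z)$ is sufficiently near $\mu$. Take Gromov products in $\cC(S)$ at $x_*$, and put $t=\sup_n(o_n|\mu)<\infty$. Fix $z_0$ with $(z_0|\mu)$ much larger than $t$, and let $z$ have the same property. Let $m$ be a center of $o_n,x_*,z$. Then $d_S(x_*,m)\le t+O(1)$.

If a proper domain has $d_U(x_*,m)>M+E_0$, then both $d_U(x_*,o_n)$ and $d_U(x_*,z)$ exceed $M$. By (F3), $\partial U$ is within $t+O(1)$ of $x_*$ in $\cC(S)$. It is thus far from a geodesic joining $z$ to $z_0$, so $d_U(z,z_0)\le M$. Hence $d_U(x_*,m)\le d_U(x_*,z_0)+M+E_0$.

By (F4), $d(x_*,m)$ is bounded independently of $n$ and $z$. Applying \eqref{mono} to $m$ and $z$ gives $\ell_n(z)\ge\ell_n(x_*)$ for all $n$, once $d(x_*,z)$ is large. This proves the claim.

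A hierarchy path whose endpoints project near $\mu$ projects near $\mu$. So all vertices projecting sufficiently near $\mu$ lie in one component of $\Omega$. This component is a locally constant function of $\mu\in X$, and hence is the same for $\mu_0$ and $\mu_1$. Thus a path in $\Omega$ joins $x_*$ to $fx_*$.

By (F8), some path in $\Gamma$ from $1$ to $f$ stays uniformly close to it. For a suitable $C_0$, independent of $f$, this single path works for every $\ell_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose a path in $\Gamma$ has $\ell\ge t$ throughout and $\ell\ge t+C_0+1$ at its ends. We claim that it can be replaced by a path with the same ends, at most a constant times as long, on which $\ell\ge t+1$.

For each twist $T_i$ in (F8), fix an element $g_i$ as in (F7) supported away from its curve. This is possible because $\xi(S)\ge2$. Fix a large $k$. For an edge $(u,uf)$ of the path, let $g=g_i^{\pm k}$ if $f$ is a power of $T_i$, and let $g=g_0^{\pm k}$ otherwise. In both cases use a sign that is good at $u$. Replace the edge by $(ug,ugf)$. By \eqref{ray}, both new ends have $\ell\ge t+C_0+1$ if $k$ is large enough.

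The new ends differ from the old ones by right multiplication by $g$ and $f^{-1}gf$. These lie in a fixed finite set, since $g_i$ commutes with $T_i$. Lemma \ref{connect} therefore joins consecutive new edges by paths of bounded length on which $\ell\ge t+1$. It also joins the first and last new edges to the original endpoints. This proves the claim.

Now let $d(x,x')\le n$ and $r=d(o,\{x,x'\})$. If $r>2n$, a geodesic avoids $B(o,r/2)$. Otherwise, join group elements approximating $x,x'$ by a path of length $O(n)$ in $\Gamma$. Start with $t=0$ and apply the claim $cr-O(1)$ times. The result has length $e^{O(n)}$ and satisfies $\ell\ge cr-O(1)$. Since $\ell$ is Lipschitz and vanishes at $o$, it avoids a ball of radius $\delta r-\kappa$. This gives the upper bound for the space, and hence for each axis.

The lower bound is standard when $\xi(S)=2$, since $\cP$ is hyperbolic \cite{BF,Beh}. When $\xi(S)=3$, the graph $\cP$ is hyperbolic relative to its product regions \cite[Theorem 1]{BM}. These have bounded image in $\cC(S)$, so the axis has uniformly bounded coarse intersection with each. The axis is also Morse \cite{Beh}. A geodesic joining its two halves therefore has, near the basepoint, a point that is transient in the sense of \cite{Sis}. By \cite[Section 4]{Sis}, such a point is within $O(\log\Lambda)$ of every path of length $\Lambda\ge2$ with the same endpoints. Hence a detour around a ball of radius $r$ has length at least exponential in $r$.
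\end{proof}

\end{document}
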